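\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\ee}{\mathrm e}
\newcommand{\EE}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\begin{document}
\allowdisplaybreaks

\title{Polynomial-time universal source coding over generalized complementary delivery networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a generalized complementary delivery network, one encoder observes several correlated sources and broadcasts a codeword, from which each decoder recovers the sources that it lacks. Kimura, Uyematsu, Kuzuoka and Watanabe attained the optimal error exponent for these networks by a universal code whose coding table is exponentially large. We attain their bounds with polynomial storage and polynomial-time encoding and decoding. More generally, every sufficiently long code of positive rate for $N_d$ decoders can be replaced by a polynomial-time code that is at most $\log N_d+11$ bits longer and is at least as reliable for every memoryless source. The stored table is drawn at random once, after which all operations are deterministic. We also determine the exponent of correct decoding, and treat variable-length codes.
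\end{abstract}

\section{Introduction}

The theory of coding for correlated sources began with Slepian and Wolf \cite{SW}, and its universal version with Csisz\'ar and K\"orner \cite{CK80}. Wyner, Wolf and Willems \cite{WWW} studied a satellite that knows the data of several stations and must supply, by a single broadcast, whatever each station is missing. Kimura, Uyematsu, Kuzuoka and Watanabe \cite{KUKW} named the general form of this problem the \emph{generalized complementary delivery network}. By coloring a graph on each joint type class, they obtained a universal code with the optimal error exponent. The graphs have exponentially many vertices, and \cite{KUKW} closes with the problem of reducing the storage and the search that the code requires. Its bounds on the exponent of correct decoding also leave a gap.

Simpler codes have been obtained at some loss in performance. For two decoders, Kuzuoka, Kimura and Uyematsu \cite{KKU} add the codewords of two linear Slepian--Wolf codes. Their error exponent is shown to be optimal up to a critical rate, and the task of Slepian--Wolf decoding remains. They avoid that task for the binary symmetric source, by compressing the modulo-two sum. Polar codes serve several decoders at the optimal rate with low complexity \cite{YB}. However, even for one decoder, their guarantees give subexponential error probability and an excess length of larger order than $\sqrt n$, where $n$ is the block length \cite{Wang}. To our knowledge, no polynomial-time scheme was known to attain the optimal error exponent, or to come within $o(\sqrt n)$ bits of the optimal length, for general sources and two or more decoders.

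We show that polynomial complexity costs only a \emph{constant} number of bits. Take any code with $M\ge 2^{\lceil n/\sqrt{\log n}\rceil}$ codewords for a network with $N_d$ decoders. For large $n$ we construct a polynomial-time code with at most $2^{11}N_dM$ codewords that delivers at least as many sequences of every joint type (Theorem~\ref{th:direct} and Corollary~\ref{co:sim}). In particular, the main theorem of \cite{KUKW} holds for polynomial-time codes with the same bounds (Theorem~\ref{th:univ}). These codes also attain the optimal exponent of correct decoding and the optimal second-order rate.

The construction has two layers. The inner encoder erases the input one letter at a time while updating a hash register, and each decoder retraces the erasures with a set of candidates. Erasure from left to right would not do: the number of bits that a decoder needs would fluctuate on the scale $\sqrt n$, differently for different decoders. We instead let the type prescribe which letter is erased next, and let the hash choose which occurrence. The needs of all decoders then become deterministic. The inner code loses $O(\log n)$ bits, and the outer code reduces the loss to a constant by a graph coloring that can be computed locally.

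Several ingredients are borrowed. Recovering the cost of a random choice is the idea of bits-back coding \cite{FH}, which Severo et al.\ \cite{Severo} combined with sampling without replacement to compress multisets. Searching through the candidates of a hash chain follows sequential decoding and spinal codes \cite{Spinal}. Shared randomness is removed as in Newman \cite{Newman}. Our lists of nested sets resemble balanced-chain set systems (see \cite{Kush} and its references), although we need only short chains and use no result on such systems. Local computation of colorings is due to earlier work, notably Chang et al.\ \cite{Chang}, as is its use with bounded independence \cite{ARVX}. We prove the simple version that we need.

Section~\ref{sec:pre} collects notation and tools, and Section~\ref{sec:form} states the problem. The code is built in Section~\ref{sec:con}, and the coding theorems are proved in Section~\ref{sec:thm}. Section~\ref{sec:var} treats variable-length codes.

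\section{Preliminaries}\label{sec:pre}

\subsection{Basic definitions}

Logarithms are to base 2, $\cI_m=\{1,\dots,m\}$, and $|t|^+=\max\{t,0\}$. There are $N_s$ sources with finite alphabets $\cX^{(i)}$. We put $\cA=\prod_i\cX^{(i)}$ and $A=|\cA|\ge2$. A source is a distribution $P$ on $\cA$, and it emits $X^n\sim P^n$.

A network is given by sets $\cS_1,\dots,\cS_{N_d}\subseteq\cI_{N_s}$. Decoder $j$ wants the components in $\cS_j$ and knows the others. Let $\pi_j$ be the projection of $\cA$ onto the components known to decoder $j$. It acts letterwise on sequences, and by taking marginals on vectors indexed by $\cA$. For a distribution $Q$ on $\cA$, put
\[
 H_j(Q)=H(Q)-H(\pi_jQ),\qquad H^*(Q)=\max_jH_j(Q).
\]
The divergence is written $D(Q\|P)$.

The network and the alphabets are fixed. All implied constants, all polynomials and the integer constants $c,c_1,c_2,\dots$ depend on them alone. We assume throughout that $n\ge n_0$, where $n_0$ also depends on them alone. We put
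\[
 L_n=\lceil n/\sqrt{\log n}\,\rceil,\qquad \bar n=2^{\lceil\log n\rceil}.
\]

\subsection{Types of sequences}

The \emph{composition} of a word is the vector $r$ of its letter counts, and $|r|=\sum_ar(a)$. Let $\cP_n$ be the set of types on $\cA^n$, and $T_Q$ the set of sequences of composition $nQ$. If $\y$ has composition $\pi_jr$, the number of words of composition $r$ that project to $\y$ is
\[
 W_j(r)=\frac{\prod_b(\pi_jr)(b)!}{\prod_ar(a)!}.
\]
We write $\omega(Q)=\max_jW_j(nQ)$.

\begin{lemma}[{\cite{CK}}]\label{le:types}
For every $n\ge1$ we have $|\cP_n|\le(n+1)^{A-1}$, and for $Q\in\cP_n$,
\[
 (n+1)^{-A}\le W_j(nQ)\,2^{-nH_j(Q)}\le1,\qquad
 (n+1)^{-A}\le P^n(T_Q)\,2^{nD(Q\|P)}\le1.
\]
\end{lemma}

\begin{lemma}\label{le:linear}
If $|r|=t\le n$ and $\|r-tQ\|_\infty\le2A$, then $\log W_j(r)=tH_j(Q)+O(\log n)$.
\end{lemma}
\begin{IEEEproof}
Let $\phi(u)=u\log u$ and $h(r)=\sum_b\phi((\pi_jr)(b))-\sum_a\phi(r(a))$. Lemma~\ref{le:types} gives $\log W_j(r)=h(r)+O(\log n)$, and $h(tQ)=tH_j(Q)$. On $[0,n]$, a bounded change of the argument changes $\phi$ by $O(\log n)$.
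\end{IEEEproof}

\subsection{Hash functions and tail bounds}

We use the following standard facts.

\begin{lemma}\label{le:hash}
\begin{enumerate}
\item A uniformly random affine map between binary vector spaces takes independent uniform values at any two distinct points. The solutions of a binary affine system can be listed with polynomial delay.
\item A uniformly random monic polynomial of degree $k$ over $\mathrm{GF}(2^m)$ takes independent uniform values at any $k$ distinct points. Hence an algorithm that adaptively reads at most $k$ of its values behaves as it would on a uniformly random function.
\item The field $\mathrm{GF}(2^m)$ can be constructed \cite{Shoup}, and all roots of a polynomial of degree $k\ge1$ over it can be found \cite{Berlekamp}, in deterministic time polynomial in $m$ and $k$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Chernoff and Bernstein bounds]\label{le:tail}
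\begin{enumerate}
\item Let $Z$ be a sum of indicators, the $i$-th of which has conditional probability at most a constant $p_i$ given its predecessors. If $\sum_ip_i\le\mu$, then $\Pr\{Z\ge2\mu\}\le\ee^{-\mu/3}$.
\item If $Z$ is binomial, $\EE Z\le\mu$ and $0\le t\le\mu$, then $\Pr\{|Z-\EE Z|>t\}\le2\ee^{-t^2/(3\mu)}$.
\end{enumerate}
\end{lemma}

\section{Problem formulation}\label{sec:form}

A decoder that has recovered its missing components knows the whole input, so we let it output the whole input.

\begin{definition}[Fixed-length code]
An \emph{FF-GCD code} of block length $n$ and size $M$ consists of an encoder $\varphi:\cA^n\to\cI_M$ and decoders $\widehat\varphi_j:\cI_M\times\pi_j(\cA)^n\to\cA^n$, $j\in\cI_{N_d}$. Its set of \emph{delivered} sequences is
\[
 \cD=\{\x:\widehat\varphi_j(\varphi(\x),\pi_j\x)=\x\text{ for all }j\}.
\]
Its probability of correct decoding is $P_c=P^n(\cD)$.
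\end{definition}

If $e_n^{(j)}$ denotes the error probability of decoder $j$, then $\max_je_n^{(j)}\le1-P_c\le\sum_je_n^{(j)}$.

\begin{definition}[Efficient codes]
The codes of a family are \emph{efficient} if each is specified by a table of $n^{O(1)}$ bits, from which fixed deterministic algorithms compute the encoder and the decoders in worst-case time $n^{O(1)}$.
\end{definition}

In each theorem below, one polynomial serves all block lengths, rates and other parameters.

\begin{definition}[Profiles]
A \emph{profile} is a map $\alpha:\cP_n\to[0,1]$ whose values are fractions of $O(n)$ bits. The profile of a code is $\alpha(Q)=|\cD\cap T_Q|/|T_Q|$. A profile is \emph{$M$-feasible} if, for every $j$ and every type $Q'$ on $\pi_j(\cA)^n$,
\begin{equation}\label{eq:feas}
 \sum_{Q\in\cP_n:\ \pi_jQ=Q'}\alpha(Q)\,W_j(nQ)\le M.
\end{equation}
\end{definition}

The profile of a code determines its performance on all sources, since
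\begin{equation}\label{eq:pc}
 P_c=\sum_Q\alpha(Q)P^n(T_Q).
\end{equation}

The minimum achievable rate is $H^*(P)$ \cite{CK80,WWW}. To state the result that we improve, put
\[
 \epsilon_n(N)=\frac{A\log(n+1)+\log N}{n},\qquad
 D_n(R)=\min_{Q\in\cP_n:\ H^*(Q)>R}D(Q\|P),
\]
where an empty minimum is $\infty$.

\begin{theorem}[{\cite[Theorems 3 and 4]{KUKW}}]\label{th:old}
For each $R>0$ there is an FF-GCD code, of size $M_n$, such that for every $P$
\begin{equation}\label{eq:old}
 \frac1n\log M_n\le R+\epsilon_n(N_d),\qquad
 \sum_je_n^{(j)}\le2^{-n(D_n(R)-\epsilon_n(N_d))}.
\end{equation}
Every code of size $2^{nR}$ has $\sum_je_n^{(j)}\ge2^{-n(D_n(R+\epsilon_n(2))+\epsilon_n(2))}$.
\end{theorem}

\section{Code construction}\label{sec:con}

\subsection{The inner code}

Fix $Q\in\cP_n$. Put $q=nQ$ and $L=\max\{\lceil\log\omega(Q)\rceil,L_n\}$. Then $L=O(n)$, and Lemma~\ref{le:types} gives
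\begin{equation}\label{eq:L}
 nH_j(Q)\le L+O(\log n)\quad\text{for all }j.
\end{equation}
We first describe one random \emph{trial}. The inner code will use polynomially many of them. The constants $c_1,c_2,c_3$ are chosen below, in this order.

\medskip\noindent[Preparation]
\begin{enumerate}
\item \emph{Stages.} Let $\eta=1/\lceil4\sqrt{\log n}\rceil$. Starting from $\bar n$, iterate $i\mapsto\lfloor(1-\eta)i\rfloor$ until $0$ is reached. Divide these numbers by $\bar n$ and arrange them as $0=\sigma_0<\dots<\sigma_K=1$. Then $K=O(\log^{3/2}n)$ and
\[
 \eta\sigma_k\le\sigma_k-\sigma_{k-1}\le\eta\sigma_k+1/n.
\]
Put $\tau_0=0$, $\tau_{K+1}=1$, and $\tau_k=(\sigma_{k-1}+\sigma_k)/2$ for $k\in\cI_K$. We have $\tau_{k+1}-\tau_k\le2\eta\tau_{k+1}+1/n$. Since $\eta\le1/4$, it follows that
\begin{equation}\label{eq:growth}
 n(\tau_{k+1}-\tau_k)\le4\eta n\tau_k+2\le L\tau_k+2\qquad(0\le k\le K).
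\end{equation}

\item \emph{Lists of sets.} Give the positions in $\cI_n$ independent uniform labels from $\{1/\bar n,2/\bar n,\dots,1\}$. Let $J_k$ be the set of positions with label at most $\sigma_k$. For $k\in\cI_K$, the list $\cF_k$ has $n^{c_1}$ members. Each is the union of $J_{k-1}$ and an independent uniformly random subset of $J_k\setminus J_{k-1}$. Put $\cF_0=(\emptyset)$ and $\cF_{K+1}=(\cI_n)$. Every member of $\cF_k$ is contained in every member of $\cF_{k+1}$.

\item \emph{Order of letters.} Sort the $n$ pairs $(i/q(a),a)$, $1\le i\le q(a)$, by their first entries. Let $a_1,\dots,a_n$ be the second entries, and let $p_t$ be the composition of $a_1\cdots a_t$. If $\theta$ is the first entry of the $t$-th pair, then $\theta q(a)-1\le p_t(a)\le\theta q(a)$ for all $a$. Hence
\begin{equation}\label{eq:pt}
 \|p_t-tQ\|_\infty\le A.
\end{equation}
Put $t_k=\sum_a\lfloor\tau_kq(a)\rfloor$, so that $p_{t_k}=\lfloor\tau_kq\rfloor$ componentwise. Put $d_k=p_{t_{k+1}}-p_{t_k}$.

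\item \emph{States.} Stage $k$, for $0\le k\le K$, leads from \emph{boundary} $k$ through the \emph{interior levels} $(k,t)$, $t=t_k,\dots,t_{k+1}$, to boundary $k+1$. Number all boundaries and interior levels consecutively as levels $s=0,\dots,\bar s$, where $\bar s=n+2(K+1)$. Below, $v$ is a word in $(\cA\cup\{*\})^n$. The symbol $*$ is a blank and is not counted as a letter.
\begin{itemize}
\item A state at boundary $k$ is a word $v$ whose set of blanks belongs to $\cF_k$ and whose letters have composition $q-p_{t_k}$.
\item A state at $(k,t)$ is a triple $(v,E,E')$ with $E\in\cF_k$ and $E'\in\cF_{k+1}$. The set of blanks contains $E$ and is contained in $E'$. The letters of $v$ have composition $q-p_t$, and those outside $E'$ have composition $q-p_{t_{k+1}}$.
\end{itemize}
The states at level $0$ are the members of $T_Q$, and the only state at level $\bar s$ is $*^n$. At each level, states are written as binary strings of a fixed length $O(n)$.

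\item \emph{Transitions.} Let $u$ be a state at level $s-1$, and let $\xi$ be a \emph{coin}, that is, an integer of $\lceil2\log n\rceil$ bits. The next state $f_s(u,\xi)$ is defined as follows.
\begin{itemize}
\item \emph{Opening.} At boundary $k$, a word $v$ with blank set $E$ becomes $(v,E,E')$. Here $E'$ is the first member of $\cF_{k+1}$ that makes this triple a state at $(k,t_k)$. If there is none, the transition is undefined.
\item \emph{Erasure.} At $(k,t)$ with $t<t_{k+1}$, the letter $a=a_{t+1}$ occurs $h=p_{t_{k+1}}(a)-p_t(a)\ge1$ times in $E'$. Number these occurrences from $0$, and blank the one numbered $\xi\bmod h$.
\item \emph{Closing.} At $(k,t_{k+1})$ the blank set is $E'$, and $(v,E,E')$ becomes $v$.
\end{itemize}

\item \emph{Registers.} Let $C_k(r)=\prod_a\binom{d_k(a)}{r(a)}$ and
\[
 \lambda_s=\begin{cases}
 Lt_k/n&\text{at boundary }k,\\
 Lt/n-\log C_k(p_t-p_{t_k})&\text{at }(k,t).
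 \end{cases}
\]
The register at level $s$ has $m_s$ bits, where $m_0=0$ and $m_s=\lceil\lambda_s\rceil+c_2\lceil\log n\rceil$ for $s\ge1$. Draw independent random affine maps $g_1,\dots,g_{\bar s}$. The map $g_s$ takes a state and a register of level $s-1$ to a coin and a register of level $s$.
\end{enumerate}

\noindent[Encoding]

Given $\x\in T_Q$, start from $u_0=\x$ and the empty register $z_0$. Step $s$ is
\begin{equation}\label{eq:step}
 (\xi_s,z_s)=g_s(u_{s-1},z_{s-1}),\qquad u_s=f_s(u_{s-1},\xi_s).
\end{equation}
The output is $z_{\bar s}$, which has $L+O(\log n)$ bits. The trial fails if a transition is undefined.

\medskip\noindent[Decoding: decoder $j$]

Let the side information $\y$ have composition $\pi_jq$; otherwise report failure. Call a state \emph{consistent} if $\pi_j(v_i)=y_i$ whenever $v_i\ne*$ and, at an interior level of stage $k$, the restriction of $\y$ to $E$ has composition $\pi_jp_{t_k}$. All three transitions preserve consistency.
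\begin{enumerate}
\item Put $\Lambda_{\bar s}=\{(*^n,z_{\bar s})\}$.
\item For $s=\bar s,\dots,1$, compute the set $\Lambda_{s-1}$ of pairs $(u,z)$, with $u$ consistent, that step $s$ maps into $\Lambda_s$. Report failure as soon as a set exceeds $n^{c_3}$ members.
\item If $\Lambda_0$ has exactly one member, output its state. Otherwise report failure.
\end{enumerate}

Decoding takes polynomial time. The possible predecessors of a state are found by dropping $(E,E')$, by filling one blank, or by choosing $E\in\cF_k$, so there are polynomially many. For each $(u',z')\in\Lambda_s$, each consistent $u$ and each coin $\xi$ with $f_s(u,\xi)=u'$, we list the solutions $z$ of the affine system $g_s(u,z)=(\xi,z')$.

\medskip
The analysis takes three lemmas. Say that the lists \emph{fit} $\x$ if each $\cF_k$ has a member on which $\x$ has composition $\lfloor\tau_kq\rfloor$. In that case the encoder never meets an undefined transition.

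\begin{lemma}\label{le:fit}
If $c_1$ is large enough, then for each $\x\in T_Q$ the lists fit $\x$ with probability at least $n^{-c_1}$.
\end{lemma}
\begin{IEEEproof}
Only $k\in\cI_K$ needs attention. Fix a letter $a$ with $q(a)>0$, and let $Z_k$ be the number of its occurrences in $J_k$. Put $\mu_k=\sigma_kq(a)$ and $\nu_k=\mu_k-\mu_{k-1}\ge\eta\mu_k$. Let $k_0$ be the largest $k$ with $\mu_k\le\log^2n$. Consider the events
\begin{align}
 Z_k&=\lfloor\mu_k\rfloor&&\text{for all }k\le k_0,\label{eq:ev1}\\
 |Z_k-\mu_k|&\le1+\sqrt{\eta\mu_k\log n}&&\text{for all }k>k_0.\label{eq:ev2}
\end{align}

Event \eqref{eq:ev1} prescribes a multinomial vector with means $\nu_1,\dots,\nu_{k_0},q(a)-\mu_{k_0}$. Each prescribed entry is at distance less than $1$ from its mean. A multinomial vector is a vector of independent Poisson variables, with the same means, conditioned on their sum. So the probability of \eqref{eq:ev1} is at least the product of the Poisson probabilities. By Stirling's formula, an entry with mean $\nu>0$ contributes a factor $\Omega(\min\{\nu,\nu^{-1/2}\})$. We group the entries as follows.
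\begin{itemize}
\item Those with $\mu_k<1$ are prescribed to be $0$. Together they contribute at least $\ee^{-1}$.
\item There are $O(\eta^{-1}\log\log n)$ indices with $1\le\mu_k\le\log^2n$, because $\mu_{k-1}\le(1-\eta)\mu_k$. Each has $\eta\le\nu_k\le\log^2n$ and contributes $\Omega(1/\log n)$. Their product is $n^{-o(1)}$.
\item The last mean is $0$ or lies in $[1/\bar n,n]$. It contributes $\Omega(1/n)$.
\end{itemize}
Thus \eqref{eq:ev1} has probability at least $n^{-2}$.

Given \eqref{eq:ev1} and $k>k_0$, the variable $Z_k-Z_{k_0}$ is binomial with parameters $q(a)-\lfloor\mu_{k_0}\rfloor$ and $(\sigma_k-\sigma_{k_0})/(1-\sigma_{k_0})$. The conditional mean of $Z_k$ therefore lies in $(\mu_k-1,\mu_k]$. By Lemma~\ref{le:tail}, \eqref{eq:ev2} fails with conditional probability at most $2K\ee^{-(\eta\log n)/3}=o(1)$. Different letters have independent labels, so both events hold for all letters with probability at least $n^{-3A}$.

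Fix such labels, an index $k\in\cI_K$ and a letter $a$. A member of $\cF_k$ has the required count of $a$ if it takes exactly $i=\lfloor\tau_kq(a)\rfloor-Z_{k-1}$ of the $h=Z_k-Z_{k-1}$ occurrences in $J_k\setminus J_{k-1}$. We claim that
\[
 0\le i\le h,\qquad(i-h/2)^2=O(h\log n).
\]
For $k\le k_0$, \eqref{eq:ev1} gives $0\le i\le h$ and $|i-h/2|\le1$, which suffices. For $k>k_0$, the counts $Z_{k-1}$ and $Z_k$ are within $w=1+\sqrt{\nu_k\log n}$ of $\mu_{k-1}$ and $\mu_k$. Since $\nu_k\ge\eta\log^2n$, we have $w=o(\nu_k)$. Hence $h=(1+o(1))\nu_k$ and $|i-h/2|\le w+1$, which proves the claim.

If $h=0$, the required count is certain. Otherwise, as the binary entropy of $\theta$ is at least $4\theta(1-\theta)$, its probability is
\[
 \binom hi2^{-h}\ge\frac{2^{-4(i-h/2)^2/h}}{h+1}\ge n^{-O(1)}.
\]
Multiplying over the letters, each member of $\cF_k$ has the required composition with probability at least $n^{-c}$, where $c$ does not depend on $c_1$. Take $c_1=\max\{c,3A\}+1$. Then all $K$ lists contain such a member with conditional probability at least $1-K\ee^{-n}\ge1/2$.
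\end{IEEEproof}

\medskip
Now fix arbitrary lists, a decoder $j$ and its side information $\y$. For $s\le s'$, let $\kappa_{s,s'}(u,u')$ be the probability that independent uniform coins lead from the state $u$ at level $s$ to the state $u'$ at level $s'$. Put
\[
 \Gamma(s,s')=\max_{u'}\sum_{u\text{ consistent}}\kappa_{s,s'}(u,u').
\]

\begin{lemma}\label{le:gamma}
We have $\lambda_s\ge-O(1)$ for all $s$. There is a constant $c$, independent of $c_2$ and $c_3$, such that
\begin{equation}\label{eq:gamma}
 \Gamma(s,s')\le n^c\,2^{\lambda_{s'}-\lambda_s}\qquad(s\le s').
\end{equation}
\end{lemma}
\begin{IEEEproof}
In stage $k$ we have $\lambda_s\ge Lt_k/n-|d_k|$. Since $t_k\ge n\tau_k-A$ and $|d_k|\le n(\tau_{k+1}-\tau_k)+A$, the first assertion follows from \eqref{eq:growth}.

Transitions preserve consistency, so $\Gamma(s,s'')\le\Gamma(s,s')\Gamma(s',s'')$. Every interval of levels splits into at most three pieces, each of which lies within one stage or runs between two boundaries. It suffices to prove \eqref{eq:gamma} for such pieces.

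\emph{Within one stage.} An opening has $\Gamma\le1$, and a closing has $\Gamma\le n^{c_1}$. Neither changes $\lambda$, because $C_k(0)=C_k(d_k)=1$. Consider the erasure of $a=a_{t+1}$, and put $r=p_t-p_{t_k}$ and $r'=p_{t+1}-p_{t_k}$. In a consistent state at $(k,t+1)$, the restriction of $\y$ to the blanks outside $E$ has composition $\pi_jr'$. This state therefore has at most $(\pi_jr')(\pi_ja)$ consistent predecessors. Each moves to it with probability at most $(1+1/n)/(d_k(a)-r(a))$, since the coin has at least $n^2$ values. For this step,
\[
 \Gamma\le\Bigl(1+\frac1n\Bigr)\frac{(\pi_jr')(\pi_ja)}{d_k(a)-r(a)}
 =\Bigl(1+\frac1n\Bigr)\frac{W_j(r')/C_k(r')}{W_j(r)/C_k(r)}.
\]
These bounds telescope from $(k,t)$ to $(k,t')$, and the factors $1+1/n$ multiply to at most $\ee$. By Lemma~\ref{le:linear}, \eqref{eq:pt} and \eqref{eq:L},
\[
 \log\frac{W_j(p_{t'}-p_{t_k})}{W_j(p_t-p_{t_k})}
 =(t'-t)H_j(Q)+O(\log n)\le\frac{L(t'-t)}n+O(\log n).
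\]
With the definition of $\lambda$, this proves \eqref{eq:gamma} within a stage.

\emph{Between boundaries $k<k'$.} The state at boundary $k$ determines the state at boundary $k'$, because the coins affect only the order of erasure within a stage. So it is enough to count the consistent states that lead to a given one. Such a state is specified by its blank set, a member of $\cF_k$, and by the letters erased between the two boundaries. These letters have composition $p_{t_{k'}}-p_{t_k}$ and project to a known part of $\y$. Hence
\[
 \Gamma\le n^{c_1}W_j(p_{t_{k'}}-p_{t_k})\le n^{O(1)}\,2^{L(t_{k'}-t_k)/n},
\]
again by Lemma~\ref{le:linear}. The factor $n^{c_1}$ appears only once, however many stages intervene.
\end{IEEEproof}

\medskip
A trial \emph{succeeds} on $\x$ if the encoder produces an output and every decoder recovers $\x$ from it.

\begin{lemma}\label{le:trial}
For suitable $c_2$ and $c_3$, if the lists fit $\x$, the trial succeeds on $\x$ with probability at least $1/2$ over $g_1,\dots,g_{\bar s}$.
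\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{le:gamma}, all $m_s$ are nonnegative for $c_2\ge1$. Fix $j$ and $s$, and condition on $g_1,\dots,g_s$. This fixes the true pair $(u_s,z_s)$. Ignore for the moment the limit $n^{c_3}$. The true pair belongs to $\Lambda_s$. Any other pair $(u,z)$ belongs to $\Lambda_s$ only if its trajectory under \eqref{eq:step} meets the true trajectory, for the first time at some level $s'>s$.

Until they meet, the two trajectories give distinct inputs to each of the independent maps $g_{s+1},\dots,g_{s'}$. By Lemma~\ref{le:hash}, a first meeting at $s'$ thus has the same probability as it would if all coins and registers of both trajectories were independent and uniform. Under that law, the trajectories coincide at $s'$ with probability
\[
 2^{-m_{s'}}\sum_{u'}\kappa_{s,s'}(u_s,u')\,\kappa_{s,s'}(u,u').
\]
Summing over consistent $u$, over the $2^{m_s}$ registers $z$, and over $s'$, we obtain
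\[
 \EE|\Lambda_s|-1\le\sum_{s'>s}2^{m_s-m_{s'}}\Gamma(s,s')\le
 \begin{cases}2\bar s\,n^c&(s\ge1),\\ \bar s\,n^{c-c_2}&(s=0).\end{cases}
\]
Take $c_2=c+2$ and $c_3=c+3$. Since $\bar s=O(n)$, Markov's inequality and a union bound over $j$ and $s$ show the following. With probability $1-O(1/n)$, no set exceeds the limit and every decoder ends with the true pair alone.
\end{IEEEproof}

\medskip
For each $Q$, store $n^{c_1+2}$ independent trials. The \emph{inner codeword} $\psi_Q(\x)$ consists of the index of the first trial that succeeds on $\x$, and the output of that trial. The encoder finds this trial by running all decoders, which it can do because it knows their side information.

\begin{lemma}\label{le:inner}
With probability at least $1-2^{-n}$, the inner codeword is defined for all $Q$ and all $\x\in T_Q$. Its length depends only on $Q$ and is $\max\{\log\omega(Q),L_n\}+O(\log n)$. It is computed in polynomial time, and each decoder $j$ recovers $\x$ from $(Q,\psi_Q(\x),\pi_j\x)$ in polynomial time.
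\end{lemma}
\begin{IEEEproof}
By Lemmas~\ref{le:fit} and~\ref{le:trial}, all trials fail on a given $\x$ with probability at most $\ee^{-n^2/2}$. There are $A^n$ sequences. The other assertions hold by construction.
\end{IEEEproof}

\subsection{The outer code}

Fix inner codes as in Lemma~\ref{le:inner}, an integer $M$ with $2^{L_n}\le M\le A^n$, and an $M$-feasible profile $\alpha$.

\medskip\noindent[Preparation]
\begin{enumerate}
\item \emph{Parameters.} Put $\alpha'(Q)=\alpha(Q)+M/((n+1)^A\omega(Q))$. Let $\gamma_Q\ge0$ be the largest integer with $2^{-\gamma_Q}\ge\min\{1,2\alpha'(Q)\}$. Then $2^{-\gamma_Q}\le4\alpha'(Q)$, so \eqref{eq:feas} gives
\begin{equation}\label{eq:load}
 \sum_{Q:\ \pi_jQ=Q'}2^{-\gamma_Q}W_j(nQ)\le8M\quad\text{for all }j\text{ and }Q'.
\end{equation}
Let $\Delta$ be the power of two in $[n^5,2n^5)$. Let $\beta$ be the integer with $32M\le2^\beta\Delta<64M$. Put $\bar N=2^{\lceil\log N_d\rceil}$ and $\rho=\lceil\log\log\Delta\rceil$.

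\item \emph{Bins.} Let $\ell_Q$ be the larger of $\gamma_Q+\beta$ and the length of $\psi_Q$, and pad $\psi_Q$ with zeros to $\ell_Q$ bits. Independently for each $Q$, draw a random monic polynomial $G_Q$ of degree $\Delta$ over $\mathrm{GF}(2^{\ell_Q})$. A sequence $\x\in T_Q$ is \emph{accepted} if the first $\gamma_Q$ bits of $G_Q(\psi_Q(\x))$ are zero. The next $\beta$ bits are then its \emph{bin}.

\item \emph{Graph.} The \emph{cell} $(j,\y,b)$ is the set of accepted sequences $\x$, of any type, with $\pi_j\x=\y$ and bin $b$. Take the accepted sequences as vertices, and join two of them if they share a cell. Each vertex lies in $N_d$ cells.

\item \emph{Proposals.} Take disjoint palettes of colors: one of size $8\bar N\Delta2^{-i}$ for each round $i=0,\dots,\rho-1$, and $n^2$ reserve palettes of size $2\bar N\bar n^2$. Each vertex $\x$ has one \emph{proposal} in each palette. The proposals are read from disjoint groups of bits of $G(\x)$. Here $G$ is a random monic polynomial of degree $(N_d\Delta+1)^2n^3$ over a binary field whose elements, of $O(n^2\log n)$ bits, are long enough to hold either $\x$ or all its proposals.

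\item \emph{Coloring rule.} In round $i$, an uncolored vertex takes its proposal, unless a lexicographically smaller neighbor that is uncolored at the start of the round has the same proposal. A vertex left over after the $\rho$ rounds takes its first reserve proposal that is not a proposal of any leftover neighbor.
\end{enumerate}
Only the parameters and the polynomials are stored. The graph and its coloring are never written down.

\medskip\noindent[Encoding]

An accepted sequence is encoded by its bin and its color. Other sequences receive an arbitrary fixed codeword.

\medskip\noindent[Decoding: decoder $j$]

Given $\y$, a bin $b$ and a color, list the cell $(j,\y,b)$ and output its member of that color. If there is none, output an arbitrary fixed sequence.

\begin{lemma}\label{le:bins}
Any cell can be listed in polynomial time. With probability at least $1-2^{-L_n/2}$, every cell has at most $\Delta$ members and, for every $Q$, at least $\alpha(Q)|T_Q|$ members of $T_Q$ are accepted.
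\end{lemma}
\begin{IEEEproof}
By \eqref{eq:load}, $2^{\gamma_Q}\ge\max\{1,\omega(Q)/(8M)\}$. Hence $2^{\gamma_Q+\beta}\ge\max\{2^{L_n},\omega(Q)\}/\Delta$, and so $\ell_Q-\gamma_Q-\beta=O(\log n)$. To list a cell, run through all $Q$ and the polynomially many field elements $w$ that begin with $\gamma_Q$ zeros followed by $b$. Find the roots of $G_Q-w$, apply the inner decoder to each root, and keep the outputs that belong to the cell. This finds every member.

Fix $(j,\y,b)$. Distinct sequences that project to $\y$ have distinct pairs $(Q,\psi_Q(\x))$. The events that they fall in the cell are therefore $\Delta$-wise independent. By \eqref{eq:load}, their probabilities sum to at most $8M2^{-\beta}\le\Delta/4$. The probability that $\Delta$ of them occur is at most $(\Delta/4)^\Delta/\Delta!\le(\ee/4)^\Delta$. There are $2^{O(n)}$ cells.

Let $Z$ be the number of accepted members of $T_Q$. If $\gamma_Q=0$, then $Z=|T_Q|$. Otherwise $\EE Z=2^{-\gamma_Q}|T_Q|\ge2\alpha'(Q)|T_Q|$. For the $j$ attaining $\omega(Q)$, there are $|T_Q|/\omega(Q)$ possible side information sequences. Hence each value of $\psi_Q$ is taken by at most that many sequences. Pairwise independence gives $\operatorname{Var}Z\le(|T_Q|/\omega(Q))\,\EE Z$, and Chebyshev's inequality yields
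\[
 \Pr\{Z<\alpha(Q)|T_Q|\}\le\Pr\{Z<\tfrac12\EE Z\}
 \le\frac{2}{\alpha'(Q)\omega(Q)}\le\frac{2(n+1)^A}{M}.
\]
A union bound over cells and types finishes the proof.
\end{IEEEproof}

\begin{lemma}\label{le:color}
Suppose that every cell has at most $\Delta$ members. With probability at least $1-2^{-n}$ over $G$, the coloring rule properly colors all vertices with at most $16\bar N\Delta$ colors, and the color of every vertex can be computed in polynomial time.
\end{lemma}
\begin{IEEEproof}
The rule never gives adjacent vertices the same color. Since $2^\rho=O(\log n)$ and $\Delta\ge n^5$, the number of colors is
\[
 16\bar N\Delta(1-2^{-\rho})+2\bar N\bar n^2n^2\le16\bar N\Delta.
\]
Assume at first that all proposals are independent and uniform.

\emph{All vertices are colored.} Put $\Delta_i=\max\{\Delta2^{1-i-2^i},n^2\}$, so that $\Delta_0=\Delta$ and $\Delta_\rho=n^2$. Suppose that each cell has at most $\Delta_i$ uncolored members before round $i$. Expose the proposals of this round in lexicographic order. An uncolored vertex stays uncolored with conditional probability at most $2^i\Delta_i/(8\Delta)$. Within a cell, these probabilities sum to at most $2^i\Delta_i^2/(8\Delta)\le\Delta_{i+1}/2$. By Lemma~\ref{le:tail}, the cell keeps more than $\Delta_{i+1}$ uncolored members with probability at most $\ee^{-n^2/6}$. If this never happens, a leftover vertex has at most $N_dn^2$ leftover neighbors. All its reserve proposals are then blocked with probability at most $2^{-n^2}$.

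\emph{Colors are determined locally.} For a vertex $\x$, put $B_\rho=\{\x\}$. For $i=\rho-1,\dots,0$, let $B_i$ consist of $B_{i+1}$ and all vertices that have the same proposal in round $i$ as one of their neighbors in $B_{i+1}$. The colors on $B_{i+1}$ after round $i$ are determined by the proposals on $B_i$ and the colors on $B_i$ before that round. So the outcome of the $\rho$ rounds at $\x$ can be computed inside $B_0$.

The set $B_{i+1}$ depends only on proposals of rounds after $i$. Condition on those proposals, and on the proposals of round $i$ in $B_{i+1}$. The other vertices then enter $B_i$ independently, and the expected number that do is at most $2^i|B_{i+1}|$. By Lemma~\ref{le:tail}, $|B_i|\le2^{i+2}\max\{|B_{i+1}|,n^2\}$, except with probability $\ee^{-n^2/3}$. Outside these events, $|B_0|\le n^22^{\rho(\rho+3)/2}\le n^3$.

\emph{Bounded independence suffices.} To color $\x$, carry out this computation for $\x$ and for each of its neighbors, stopping if some $B_i$ exceeds $n^3$ members. Then apply the reserve rule if needed. Neighbors are listed by Lemma~\ref{le:bins}. The procedure takes polynomial time and reads the proposals of at most $(N_d\Delta+1)^2n^3$ vertices. With independent proposals it fails to return a color with probability at most $2^{O(n)}\ee^{-n^2/6}$. By Lemma~\ref{le:hash}, the same holds when the proposals come from $G$. Whenever it returns a color, this is the color given by the rule. A union bound over $\x$ finishes the proof.
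\end{IEEEproof}

\section{Coding theorems}\label{sec:thm}

\subsection{General cases}

Our main theorem says that every feasible profile is attained efficiently, up to a constant factor in size.

\begin{theorem}\label{th:direct}
Let $n\ge n_0$, let $M\ge2^{L_n}$ be an integer, and let $\alpha$ be an $M$-feasible profile. There is an efficient FF-GCD code of size at most $2^{11}N_dM$ whose profile is at least $\alpha(Q)$ at every $Q$. Given $n$, $M$ and $\alpha$, a randomized polynomial-time algorithm outputs the table of such a code with probability at least $1-2^{-\sqrt n}$.
\end{theorem}
\begin{IEEEproof}
If $M>A^n$, send the input itself. Otherwise use the code of Section~\ref{sec:con}. Its table is drawn in polynomial time. The conclusions of Lemmas~\ref{le:inner}, \ref{le:bins} and~\ref{le:color} all hold, except with probability $2^{1-n}+2^{-L_n/2}\le2^{-\sqrt n}$. When they hold, encoding and decoding take polynomial time. The members of a cell have distinct colors, so every accepted sequence is delivered. The size is at most $2^\beta\cdot16\bar N\Delta<2^{10}\bar NM<2^{11}N_dM$.
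\end{IEEEproof}

\medskip
The converse is a counting argument and holds without any limit on complexity.

\begin{theorem}\label{th:conv}
The profile of every FF-GCD code of size $M$ is $M$-feasible.
\end{theorem}
\begin{IEEEproof}
Fix $j$ and $Q'$, and let $T_{Q'}$ be the set of side information sequences of type $Q'$. For each $\y\in T_{Q'}$, at most $M$ delivered sequences project to $\y$. Hence $\sum_{Q:\pi_jQ=Q'}\alpha(Q)|T_Q|\le M|T_{Q'}|$. Now use $|T_Q|=|T_{Q'}|W_j(nQ)$.
\end{IEEEproof}

\medskip
Theorems~\ref{th:direct} and~\ref{th:conv}, together with \eqref{eq:pc}, give the following.

\begin{corollary}\label{co:sim}
For every FF-GCD code of block length $n\ge n_0$ and size $M\ge2^{L_n}$, there is an efficient code of size at most $2^{11}N_dM$ whose probability of correct decoding is at least as large for all sources $P$ simultaneously.
\end{corollary}

The given code may be optimal for one source, or minimax over a class of sources. In either case, the optimal length at a given value of $P_c$ is attained efficiently to within $\log N_d+11$ bits, provided that this length is at least $L_n$.

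We next strengthen Theorem~\ref{th:old}. Put
\[
 F_n(R)=\min_{Q\in\cP_n}\bigl\{D(Q\|P)+|H^*(Q)-R|^+\bigr\},
\]
and let $F(R)$ be the same minimum over all distributions on $\cA$.

\begin{theorem}\label{th:univ}
For $n\ge n_0$ and $R\ge L_n/n$ there is an efficient FF-GCD code, independent of the source, that delivers every sequence whose type satisfies $H^*(Q)\le R$. For every $P$ it satisfies both bounds in \eqref{eq:old}, and also
\begin{equation}\label{eq:corr}
 P_c\ge2^{-n(F_n(R)+\epsilon_n(2))}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Put $M_0=\lfloor2^{nR}\rfloor$ and $\alpha(Q)=\min\{1,M_0/\omega(Q)\}$. By Lemma~\ref{le:types}, $\alpha$ is $(n+1)^{A-1}M_0$-feasible. For $n\ge2^{11}$, Theorem~\ref{th:direct} gives a code of size at most $N_d(n+1)^A2^{nR}$, which is the first bound in \eqref{eq:old}.

If $H^*(Q)\le R$, the integer $\omega(Q)$ is at most $M_0$, and so $\alpha(Q)=1$. Therefore
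\[
 \sum_je_n^{(j)}\le N_d\sum_{Q:\ H^*(Q)>R}P^n(T_Q)\le N_d(n+1)^A2^{-nD_n(R)},
\]
which is the second bound. Finally, $\alpha(Q)\ge\frac122^{-n|H^*(Q)-R|^+}$ for all $Q$. Keeping in \eqref{eq:pc} only the type that attains $F_n(R)$ gives \eqref{eq:corr}.
\end{IEEEproof}

\medskip
Every fixed $R>0$ satisfies the hypothesis for large $n$. At the finitely many remaining lengths, the code of Theorem~\ref{th:old} can be used to meet \eqref{eq:old}.

\begin{corollary}\label{co:exp}
Let $R>0$. Every sequence of codes with $\limsup\frac1n\log M_n\le R$ satisfies $\liminf-\frac1n\log P_c\ge F(R)$. The codes of Theorem~\ref{th:univ} satisfy $-\frac1n\log P_c\to F(R)$ for every $P$.
\end{corollary}
\begin{IEEEproof}
For a code of size $2^{nR'}$, Theorem~\ref{th:conv} and Lemma~\ref{le:types} give
\begin{equation}\label{eq:alpha}
 \alpha(Q)\le\min\{1,2^{nR'}/\omega(Q)\}\le(n+1)^A2^{-n|H^*(Q)-R'|^+}.
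\end{equation}
Hence $P_c\le(n+1)^{2A}2^{-nF(R')}$. As $F$ is continuous and nonincreasing, the first assertion follows. The function minimized in $F$ is continuous on the distributions supported within the support of $P$, so $F_n(R)\to F(R)$. Now apply \eqref{eq:corr}.
\end{IEEEproof}

\begin{remark}
The converse half of Corollary~\ref{co:exp} is the argument of \cite[Theorem 6]{KUKW}. The exponent attained in \cite[Theorem 5]{KUKW} is $\min\{D(Q\|P):H^*(Q)\le R\}$. Both results are stated there for $1-\sum_je_n^{(j)}$, which can be negative; we use $P_c$, the quantity that their proofs estimate. The gap closes because we deliver a fraction of each oversized type class. If complexity is ignored, keeping the largest color classes of their graphs would also achieve this.
\end{remark}

\subsection{Some special cases}

The gain in the exponent of correct decoding can be strict. Take four independent uniform bits and six decoders, one knowing each pair of bits. Then $D(Q\|P)=4-H(Q)$ and $H^*(Q)\ge H(Q)-2$, with equality at $Q=P$. Hence $F(R)=2-R$ for $R\le2$. On the other hand, $H^*(Q)=0$ forces the support of $Q$ to have minimum Hamming distance at least $3$, and so to have at most two points. By compactness, the exponent attained in \cite{KUKW} tends to $3$ as $R\to0$, whereas the optimum tends to $2$.

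Next consider rates close to the minimum. Let $X\sim P$ and $\imath_j(a)=\log\bigl((\pi_jP)(\pi_ja)/P(a)\bigr)$. Let $(Z_j)$ be a centered Gaussian vector with the covariance matrix of $(\imath_j(X))$, and put
\[
 \Phi(\zeta)=\Pr\{Z_j\le\zeta\text{ for all }j\text{ with }H_j(P)=H^*(P)\}.
\]

\begin{corollary}
Let $H^*(P)>0$, and let $\zeta$ be a continuity point of $\Phi$. Codes of size at most $2^{nH^*(P)+\zeta\sqrt n}$ satisfy $\limsup P_c\le\Phi(\zeta)$. There are efficient codes of at most this size, depending on $P$ only through $H^*(P)$, with $P_c\to\Phi(\zeta)$.
\end{corollary}
\begin{IEEEproof}
Let $Q_n$ be the type of $X^n$. On distributions with the same support as $P$, the function $H_j$ is smooth, with differential $\sum_a(Q(a)-P(a))\imath_j(a)$ at $P$. By the central limit theorem, $\sqrt n\,(H^*(Q_n)-H^*(P))$ has limiting distribution function $\Phi$. For the direct part, apply Theorem~\ref{th:univ} with $R=H^*(P)+\zeta/\sqrt n-\epsilon_n(N_d)$. For the converse, \eqref{eq:alpha} gives $\alpha(Q)\le1/n$ whenever $nH^*(Q)>nH^*(P)+\zeta\sqrt n+(A+1)\log(n+1)$.
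\end{IEEEproof}

\section{Variable-length coding}\label{sec:var}

\subsection{Formulation}

\begin{definition}[Variable-length code]
An \emph{FV-GCD code} has an encoder from $\cA^n$ onto a prefix-free set of binary words, and decoders that recover every $\x$ from its codeword and $\pi_j\x$. The length of the codeword of $\x$ is written $l(\x)$.
\end{definition}

\subsection{Code construction}

Let an FV-GCD code with length function $l$ be given. Put $m^*=\lceil n\log A\rceil$ and $c_0=\lceil\log N_d\rceil+14$. For $L_n\le m<m^*$, let $U_m$ be the number of codewords of length at most $m$. Let $\alpha_m(Q)$ be the fraction of $T_Q$ on which $l\le m$. By the proof of Theorem~\ref{th:conv}, $\alpha_m$ is $(U_m+2^{L_n})$-feasible. Let $\mathcal C_m$ be the efficient code that Theorem~\ref{th:direct} gives for this profile, and let $\mathcal C_{m^*}$ be the code that sends the input itself.

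We assign a binary word of length $m+c_0$ to each codeword of $\mathcal C_m$. Kraft's inequality for the given code implies $\sum_mU_m2^{-m}\le2$. Hence the new Kraft sum is at most
\[
 2^{-c_0}\Bigl(1+2^{11}N_d\sum_{m=L_n}^{m^*-1}(U_m+2^{L_n})2^{-m}\Bigr)\le2^{-c_0}(1+2^{13}N_d)\le1.
\]
Assign the words consecutively in lexicographic order, shorter words first. This gives a prefix-free set, and the assignment and its inverse require only arithmetic on $O(n)$-bit integers.

\medskip\noindent[Encoding]

Find the least $m$ for which $\mathcal C_m$ delivers $\x$, by running its decoders. Send the word assigned to the codeword of $\x$ in $\mathcal C_m$.

\medskip\noindent[Decoding]

Read $m$ from the length of the word, and apply the decoder of $\mathcal C_m$.

\subsection{Coding theorems}

\begin{theorem}\label{th:var}
For every FV-GCD code of block length $n\ge n_0$ with length function $l$, there is an efficient FV-GCD code whose length function $l'$ satisfies
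\[
 \Pr\{l'(X^n)>m+c_0\}\le\Pr\{l(X^n)>m\}
\]
for every source $P$ and every integer $m\ge L_n$. For each fixed $P$ with $H^*(P)>0$, it also satisfies $\EE\,l'(X^n)\le\EE\,l(X^n)+c_0+o(1)$.
\end{theorem}
\begin{IEEEproof}
For $m<m^*$, the code above has $l'\le m+c_0$ on a fraction at least $\alpha_m(Q)$ of each $T_Q$. For $m\ge m^*$ it has $l'\le m+c_0$ everywhere. This proves the first assertion. Summing over $m$ gives $\EE\,l'\le\EE\max\{l,L_n\}+c_0$. The sequences with $l<L_n$ are delivered by a fixed-length code of size $2^{L_n}$. By \eqref{eq:alpha}, their probability is at most $(n+1)^{2A}2^{-nF(L_n/n)}$. This is exponentially small, because $F(0)>0$ when $H^*(P)>0$.
\end{IEEEproof}

\medskip
Thus the optimal overflow exponent of \cite{KUKW} is attained efficiently at every positive rate. If an excess of $O(\log n)$ bits is acceptable, no reference code is needed. Sending the type followed by the inner codeword of Lemma~\ref{le:inner} gives the following bound for every individual sequence.

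\begin{corollary}
There is an efficient FV-GCD code with $l(\x)\le\max\{nH^*(Q),L_n\}+O(\log n)$ for all $Q\in\cP_n$ and all $\x\in T_Q$.
\end{corollary}

\section{Concluding remarks}

For every generalized complementary delivery network and every positive rate, polynomial time and storage cost at most a constant number of bits, for both fixed-length and variable-length codes. In particular, one efficient universal code attains the optimal error exponent and the optimal exponent of correct decoding.

Three limitations remain. First, the degree of the polynomials and the threshold $n_0$ are large and depend on the alphabets, so the codes are not yet practical. Second, the table is drawn at random. It is good with overwhelming probability, but we know no deterministic polynomial-time way to find or to certify a good one. Third, the construction needs at least $L_n$ bits, because by \eqref{eq:growth} the register must pay for the order of erasure in the next stage. Whether Corollary~\ref{co:sim} holds for all smaller sizes is left open.

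\end{document}
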